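# When do counts suffice? De Finetti representations without recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three results on representing symmetric beliefs about a transient sequence by its counts. First, we determine exactly which transition-count matrices are parameters in de Finetti's theorem for Markov chains. This solves the existence problem of Halberstam and Hutchcroft. Second, we construct a reversible transient Markov chain whose exchangeable σ-field is not generated by its occupation numbers, so the property asked about by Kaimanovich in 1991 can fail. Third, we prove that it holds for every random walk on every countable group, with no moment or entropy assumption. Representation theorems for coherent lower previsions follow.

## 1. Introduction and results

De Cooman, Quaeghebeur and Miranda [1] showed that exchangeable beliefs, precise or imprecise, are beliefs about counts. A finite exchangeable model is a model for the count vector, followed by sampling without replacement. An infinite one is a model on an explicit parameter space, the simplex of limiting frequencies. We ask how far this picture extends to dependent observations.

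Let $X=(X_0,X_1,\dots)$ take values in a countable set $S$. The difficult case is the *transient* one, in which every state is almost surely visited finitely often. All frequencies then vanish, and the natural parameters are the total counts
$$N(x,y)=\#\{j\ge0:X_j=x,\ X_{j+1}=y\},\qquad V(x)=\#\{j\ge0:X_j=x\}.$$

### 1.1 Transition counts

A law is *Markov exchangeable* if the probability of an initial segment depends only on its first state and its transition counts.

Diaconis and Freedman [2] proved that recurrent Markov exchangeable laws are mixtures of Markov chains. They conjectured that a transient extreme law is determined by $X_0$ and $N$. Halberstam and Hutchcroft [3] proved this, and described the law using a wired spanning forest. They left open which matrices $N$ actually occur [3, end of §1.1]. The parameter space of the representation theorem was therefore unknown.

A *count matrix rooted at* $o$ is a map $N:S\times S\to\mathbb N_0$ with finite row sums $n(x)$ such that
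$$n(x)=\mathbf 1_{\{x=o\}}+\sum_yN(y,x), \tag{1}$$
and such that every state in $S_N=\{x:n(x)>0\}$ is reachable from $o$. Here we view $N$ as a directed multigraph on $S_N$. The counts of any transient sequence started at $o$ have this form.

The *empirical chain* has transition matrix $P_N(x,y)=N(x,y)/n(x)$ and Green function $G=\sum_kP_N^k$. Equation (1) says that $n=\delta_o+nP_N$. Hence $G(o,\cdot)\le n$, and the empirical chain is transient.

For finite $K\subset S_N$, a *$K$-forest* is a choice of one outgoing edge at each vertex of $K$ that creates no directed cycle. The *wired forest* is the weak limit of the uniform $K$-forest as $K\uparrow S_N$; it exists by (F2) below. The *past* of a set of vertices consists of all vertices whose forward path in the forest meets that set.

The following is an infinite version of sampling without replacement. At each vertex, stack the outgoing edges with the wired-forest edge at the bottom and the others in uniformly random order. Start at $o$, and repeatedly remove and follow the top edge of the current stack. By (1), the walk never meets an empty stack, although it may leave edges unused. Call its law $Q_N$.

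**Theorem A.** *Let $N$ be a count matrix rooted at $o$. There is a Markov exchangeable law that almost surely starts at $o$ and has transition counts $N$ if and only if both of the following hold:*

*(i) $G(o,x)=n(x)$ for all $x\in S_N$; that is, the empirical chain has expected transition counts exactly $N$.*

*(ii) In the wired forest, every vertex almost surely has a finite past.*

By [3], the law is then $Q_N$, and these laws are exactly the transient extreme points.

For example, on $\mathbb N_0$ take $N(k,k+1)=a_k+1$ and $N(k+1,k)=a_k$. Sequences with these counts always exist. A Markov exchangeable law with these counts exists if and only if $\sum_k1/(a_k+1)=\infty$.

### 1.2 Occupation counts

The direct analogue of the count vector of [1] is $V$. Let $X$ be a transient Markov chain with fixed initial state $o$. Let $\mathcal E$ be the *exchangeable σ-field*, consisting of the events invariant under finite permutations of the coordinates. Clearly $\sigma(V)\subset\mathcal E$. Kaimanovich [4] asked when equality holds up to null sets; see also [3, 7].

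Equality was known in these cases:

- chains with infinitely many strong cutpoints (James and Peres [5]), which include simple random walks on transient Cayley graphs [5, 6];
- nearest-neighbour chains on trees (James, Lyons and Peres [7]);
- chains of transitions $(X_j,X_{j+1})$, by [3];
- random walks on groups whose step distribution has finite entropy, as a consequence of Frisch and Silva's theorem on wreath products [8].

To my knowledge, no counterexample was known, and the general infinite-entropy case was open even on $\mathbb Z$.

**Theorem B.** *For every $\delta>0$ there are an irreducible, reversible, locally finite, transient Markov chain and an event $A\in\mathcal E$ such that $\mathbb P(A\triangle B)\ge\frac12-\delta$ for every $B\in\sigma(V)$.*

**Theorem C.** *For every transient random walk on a countable group $\Gamma$, with an arbitrary step distribution $\mu$, we have $\mathcal E=\sigma(V)$ up to null sets.*

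For recurrent walks $\mathcal E$ is trivial, by the Hewitt–Savage law applied to excursions. So Theorem C completely answers Kaimanovich's question for random walks on countable groups. Equivalently (see [8, §1.2]), it identifies for every $\mu$ the Poisson boundary of the walk on $\mathbb Z\wr\Gamma$ that adds one to the current lamp and then moves by $\mu$.

The usual entropy criteria require finite entropy. We replace them by an information inequality valid for all transient chains (Proposition 4). We do not obtain a necessary and sufficient condition for $\mathcal E=\sigma(V)$ among arbitrary chains.

Sections 2 and 3 prove Theorems A and B. Sections 4 and 5 prove Theorem C. Section 6 returns to lower previsions.

## 2. Proof of Theorem A

### 2.1 Finite volume

Consider a directed multigraph with finite degrees, edge multiplicities $N$ and out-degrees $n$. Let $K\ni o$ be a finite set of vertices. Assume that (1) holds on $K$, and that from every vertex of $K$ some path leaves $K$.

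Let $Z_K$ be the number of $K$-forests. Let $G_K$ be the Green function of the empirical chain killed on leaving $K$. Let $Q^K$ be the law of the stacks built from a uniform $K$-forest, with the walk stopped on leaving $K$.

For $x\in K$, an *$x$-rooted forest* is a $(K\setminus\{x\})$-forest. Its tree $T$ is the set of vertices whose forward path ends at $x$, including $x$ itself.

The matrix-tree theorem and its all-minors form [9], applied to $\Delta=(\operatorname{diag}(n)-N)|_{K\times K}$, give $Z_K=\det\Delta$ and the following facts.

**(F1)** The number of $x$-rooted forests with $z\in T$ is $Z_K\,G_K(z,x)/n(x)$.

**(F2)** The probability that a uniform $K$-forest has prescribed edges at the vertices of $B\subset K$ is
$$\det\Delta'/\det\Delta=\det\big(\mathrm{Id}+(\Delta'-\Delta)\Delta^{-1}\big)_{B\times B}.$$
Here $\Delta'$ is the corresponding matrix after all other edges out of vertices of $B$ are deleted. This probability is a polynomial in finitely many values of $G_K$, and the polynomial depends only on the edges out of vertices of $B$.

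For a count matrix, $G_K\uparrow G$. So (F2) shows that the wired forest exists.

The next lemma adapts the standard reversibility of rotor walks [10]. Its combination with finite pasts follows an idea of Chan [11] for undirected graphs.

**Lemma 1.** *Fix an edge $e$ out of $x\in K$, and fix the cyclic order of every stack. The $K$-forests for which the walk uses $e$ are in bijection with the $x$-rooted forests having $o\in T$. If $R$ is the set of vertices visited before $e$ is traversed, then*
$$R\subset T\subset\text{the past of $R$ in the original $K$-forest}. \tag{2}$$
*In particular, $Q^K(e\text{ is used})=G_K(o,x)/n(x)$.*

*Proof.* Place at each $y\in K$ a pointer $\rho(y)$, initially equal to the bottom edge. At each step the walker advances the pointer at its position in the cyclic order, and then follows it. This reproduces the stack walk.

Call a state $(y,\rho)$, with the walker at $y\in K$, *good* if every cycle of $\rho$ passes through $y$ and the $\rho$-path from $o$ reaches $y$. The *initial* states, with $y=o$ and $\rho$ acyclic, are good. A step from a good state either leaves $K$ or gives a good state.

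We now find the good predecessors of a good state $(y',\rho')$. The previous position $y$ determines the predecessor. It must point to $y'$, lie on every cycle of $\rho'$, and lie on the $\rho'$-path from $o$.

- If $\rho'$ has a cycle, the unique such $y$ is the vertex preceding $y'$ on that cycle.
- If $\rho'$ is acyclic, $y$ must precede $y'$ on the path from $o$. There is one such vertex if $y'\ne o$, and none otherwise.

So initial states have no good predecessor, and all other good states have exactly one.

There is no periodic orbit. Along such an orbit every pointer that moves would make a full turn, so some nonempty subset of $K$ would have no edge leaving it. Hence every good state lies on the trajectory of exactly one initial state.

Each such trajectory uses $e$ at most once. The good states about to use $e$ correspond exactly to the $x$-rooted forests with $o\in T$. This is the required bijection.

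At that moment, the pointers in $R\setminus\{x\}$ record the latest exits, and so lead to $x$. The pointers outside $R$ have not moved. This proves (2).

Finally, under $Q^K$ the cyclic orders are independent of the forest, so (F1) gives the last claim. ∎

### 2.2 The candidate law

From now on, $N$ is a count matrix rooted at $o$.

**Lemma 2.** *$Q_N$ is Markov exchangeable.*

*Proof.* Under $Q^K$, the stacks are uniform among all orderings whose bottom edges are acyclic. Fix a path $\omega$ from $o$ inside $K$ with no repeated edge. The walk begins with $\omega$ exactly when each stack begins with the edges that $\omega$ uses there, in order.

Call a vertex *exhausted* if $\omega$ uses all its outgoing edges. By (1), all its incoming edges are then used, and it is not the endpoint of $\omega$.

The bottom edge of a non-exhausted vertex is unused, so it points to a non-exhausted vertex. The bottom edges of exhausted vertices are last exits of $\omega$. They form no cycle, because last-exit times increase along them. Acyclicity is therefore a condition only on the ordering of the unused edges.

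Thus the probability of $\omega$ depends only on its set of edges. Sum over the choices of parallel edges and let $K\uparrow S_N$. ∎

The next lemma is due to Halberstam and Hutchcroft [3]. We include a short proof based on Lemma 1.

**Lemma 3.** *If a Markov exchangeable law $\nu$ almost surely starts at $o$ and has counts $N$, then $\nu=Q_N$.*

*Proof.* Assign parallel edges to the transitions in uniformly random order. This gives a path using every edge exactly once. Let $H_t$ be the graph of its first $t$ edges.

Given $H_t$, the first $t$ steps form a uniform Eulerian path of $H_t$ from $o$ to $X_t$. By the BEST bijection [12, §5.6], when $X_t\neq o$ its stacks have law $Q^{K_t}$ for the graph $H_t$, where $K_t$ is the vertex set of $H_t$ minus $X_t$. Write $G_t$ for the corresponding killed Green function.

Each stack eventually stabilises. By (F2), it suffices to prove that $G_t(y,x)\to G(y,x)$ in probability for all $x,y$.

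Fix an edge $e$ out of $x$ and a simple path $\gamma$ from $o$ to $x$. Let $R$ be the set of vertices visited before $e$ is traversed. Let $W$ be the set visited up to the last visit to $R$. It is almost surely finite.

Take a finite set $F$ containing $y$ and the vertices of $\gamma$. Work on the event that $H_t$ contains every edge incident to $F$. This event has probability tending to one, and on it $F\subset K_t$.

In an $x$-rooted forest, replace the edges at the vertices of $\gamma$ other than $x$ by the edges of $\gamma$. This can only enlarge $T$, and it puts $o$ in $T$. The map is at most $C$-to-one, where $C=\prod_{v\in\gamma}n(v)$. Also, the past of $R$ in the last-exit forest at time $t$ lies in $W$. So (F1) and (2) give, for every $z$,
$$G_t(z,x)\le C\,n(x)\,\nu(z\in W\mid H_t).$$

Now stop the empirical chain on leaving $F$. Its exit distribution does not depend on $H_t$. It follows that $G_t(y,x)-G_F(y,x)$ is nonnegative on our event, with expectation there at most $Cn(x)\,\nu(W\not\subset F)$. Let $t\to\infty$, and then $F\uparrow S_N$. ∎

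### 2.3 The criterion

By Lemmas 2 and 3, the required law exists exactly when $Q_N$ almost surely uses every edge.

Fix an edge $e$ out of $x$. For finite $F$, let $A_F$ be the event that the walk uses $e$ without having previously left $F$. It depends on finitely many stacks, so $Q^K(A_F)\to Q_N(A_F)$.

**Necessity.** Suppose every edge is almost surely used. Lemma 1 gives $Q_N(A_F)\le G(o,x)/n(x)\le1$, and letting $F\uparrow S_N$ proves (i). The wired forest is now the last-exit forest of the walk. Every vertex in the past of $x$ is visited no later than the last visit to $x$, which proves (ii).

**Sufficiency.** Fix $\varepsilon\in(0,1)$. Since $(P_N^kG)(x,x)\to0$, there is a simple path $\gamma=(x_0,\dots,x_\ell)$ from $x$ to a vertex $z$ with $G(z,x)<\varepsilon$. Take $\gamma\subset F\subset K$. We count the $x$-rooted forests with $T\not\subset F$.

By (F1), at most $\varepsilon Z_K$ of them have $z\in T$.

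For each of the others, let $k$ be the first index with $x_k\notin T$. Direct $x_i$ to $x_{i+1}$ for every $i<k$. The forward path of $x_k$ avoids $T$, so the result is a $K$-forest in which $T$ lies in the past of $x_k$. This map is at most $C'$-to-one, where $C'=\ell\prod_in(x_i)$.

By Lemma 1,
$$Q^K(A_F)\ge \frac{G_K(o,x)}{n(x)}-\varepsilon-C'\,Q^K(\text{the past of }\gamma\text{ is not contained in }F).$$
The last event depends only on the forest edges at $F$ and at its finitely many in-neighbours. So we may let $K\uparrow S_N$. Then let $F\uparrow S_N$. Conditions (i) and (ii) give $Q_N(e\text{ is used})\ge1-\varepsilon$. This proves Theorem A. ∎

**Neither condition can be dropped.** In the half-line example of §1.1, the wired forest is $k\to k+1$, so (ii) holds. The function $G(0,\cdot)$ is the minimal nonnegative solution of $g=\delta_0+gP_N$. With $g=(1-u)n$, this equation becomes $(a_k+1)u(k)=a_ku(k+1)$. Its largest solution with $u\le1$ is
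$$u(k)=\prod_{j\ge k}\frac{a_j}{a_j+1}.$$
Thus (i) holds exactly when $\sum_k1/(a_k+1)=\infty$.

Conversely, join a one-way ray and a two-way ray at $o$, with all multiplicities one. Then (i) holds, but the whole two-way ray lies in the past of $o$.

## 3. Proof of Theorem B

The idea is to make $V$ reveal the parity of the number of changes of a spin, while hiding the spin itself. We prove the bound $\frac12-3\delta$ for $\delta\in(0,1)$, which suffices.

The states are $o$ and the triples $(j,i,s)$, with *level* $j\ge1$, index $1\le i\le M_j$ and *spin* $s=\pm1$. Call the pair $(j,i)$ a *rung*. The state $o$ has level $0$ and spin $0$, and lies on no rung.

From $o$, the chain jumps to a uniform state of level $1$. From $(j,i,s)$ it does one of two things, each with probability $\frac12$.

- It *flips* to $(j,i,-s)$.
- It *jumps*. It chooses level $j+1$, $j-1$ or $j$ with probabilities $\varepsilon_j$, $\eta_j$ and $1-\varepsilon_j-\eta_j$. It then moves to a uniform rung of that level, keeping its spin. Choosing level $0$ means moving to $o$.

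Let $s_1$ be the spin of $X_1$. Until Step 3, take all $\eta_j=0$.

**Step 1: $V$ hides $s_1$.** Call the stretch between two consecutive jumps a *sojourn*. The number $T_j$ of sojourns in level $j$ is geometric with mean $1/\varepsilon_j$. Their rungs are independent and uniform. Their durations are independent, and equal $k\ge1$ with probability $2^{-k}$. A duration is even with probability $\frac13$.

An even sojourn visits the two states of its rung equally often, and reverses the spin. An odd sojourn preserves the spin, and makes one extra visit to the state with that spin.

Fix a level and write $\varepsilon=\varepsilon_j$. Let $c$ be the number of even sojourns, and let $a_\pm$ be the numbers of odd sojourns of each spin. Given $(c,a_+,a_-)$, the law of $V$ on this level does not depend on the entry spin. The exit spin is $(-1)^c$ times the entry spin.

We claim that the laws of $(c,a_+,a_-)$ under the two entry spins have total variation distance tending to $0$ as $\varepsilon\to0$.

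The law of $c$ is the same in both cases. The even sojourns separate runs of odd sojourns, of lengths $r_0,\dots,r_c\ge0$, and these runs alternate in spin. For $c\geq1$, such a pattern has probability
$$\frac{\varepsilon}{1-\varepsilon}\Big(\frac{1-\varepsilon}{3}\Big)^{c}q^{r_0+\dots+r_c},\qquad q=\tfrac23(1-\varepsilon).$$
So, given $c\ge1$, the $r_i$ are independent geometric variables with ratio $q$.

If $c$ is odd, each spin has equally many runs, and the two conditional laws agree. If $c=2k\ge2$ and the entry spin is $+$, then $(a_+,a_-)$ has conditional probability
$$(1-q)^{2k+1}q^{a_++a_-}\binom{a_++k}{k}\binom{a_-+k-1}{k-1}.$$
The likelihood ratio between the two entry spins is therefore $(a_++k)/(a_-+k)$. As $\varepsilon\to0$ we have $c\to\infty$ in probability, and Chebyshev's inequality shows that this ratio tends to $1$ in probability. The claim follows.

Choose $\varepsilon_j\in(0,\frac12)$ so that the distance at level $j$ is at most $\delta2^{-j}$. Couple the chains with $s_1=+1$ and $s_1=-1$ level by level. As long as the triples $(c,a_+,a_-)$ agree, the occupation numbers can be made equal, and the next entry spins are opposite.

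The two conditional laws of $V$ are thus within distance $\delta$. Hence
$$\mathbb P(\{s_1=1\}\triangle B)\ge\tfrac12(1-\delta)\qquad\text{for all }B\in\sigma(V). \tag{3}$$

**Step 2: $\mathcal E$ reveals $s_1$.** Step 1 holds for any choice of the $M_j$. Choose them so that $\mathbb E[T_j^2]/M_j\le\delta2^{-j}$. With probability at least $1-\delta$, all sojourns then use distinct rungs.

Let $R_t$ be the number of distinct rungs among $X_0,\dots,X_t$, and put
$$\xi_t=(-1)^{t-R_t}\operatorname{spin}(X_t),\qquad A=\{\xi_t=1\text{ for all large }t\}.$$
Permuting $X_0,\dots,X_{t-1}$ does not change $\xi_t$. Hence $A\in\mathcal E$.

When the rungs are distinct, exactly $t-R_t$ of the first $t$ steps are flips, so $\xi_t=s_1$ for all $t\ge1$. With (3), this gives $\mathbb P(A\triangle B)\ge\frac12-\frac32\delta$ for all $B\in\sigma(V)$.

**Step 3: reversibility.** Now take $\eta_j=\delta2^{-j}\varepsilon_j$. Couple the new chain with the old one until the first downward jump. The two path laws are within distance $\sum_j\eta_j\,\mathbb E T_j=\delta$. So $\mathbb P(A\triangle B)\ge\frac12-3\delta$ for the new chain.

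The new chain is irreducible and locally finite. It is transient, because with positive probability it never returns to $o$.

Finally, define $\pi_j>0$ by $\pi_j\varepsilon_j=\pi_{j+1}\eta_{j+1}$. Give weight $\pi_j/(2M_j)$ to each state of level $j$, and weight $\pi_1\eta_1/2$ to $o$. These weights satisfy detailed balance. ∎

## 4. An information inequality

Let $X$ be any transient Markov chain started at $o$, and let $\mathcal F_j=\sigma(X_0,\dots,X_j)$. Fix a map $\phi:S\to S$, and put
$$B_j=\{X_{j+1}=\phi(X_j)\},\qquad d_j=\mathbb P(B_j\mid\mathcal F_j\vee\mathcal E)-\mathbb P(B_j\mid\mathcal F_j\vee\sigma(V)).$$
Thus $d_j$ measures what $\mathcal E$ adds to $V$ in predicting the next step.

Let $h$ be the binary entropy function, in natural logarithms, and put $\psi(t)=2h(t)+t\log4$. This function is continuous and concave on $[0,1]$, with $\psi(0)=0$.

**Proposition 4.** *Let $K\ni o$ be finite. Let $L=\sum_{x\in K}V(x)$, and let $m$ be the number of steps from $K$ to its complement. Then almost surely*
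$$2\,\mathbb E\Big[\sum_{j\ge0}d_j^2\,\mathbf 1_{\{X_j\in K,\ \phi(X_j)\in K\}}\ \Big|\ V\Big]\le L\,\psi\Big(\frac{\mathbb E[m\mid V]}{L}\Big).$$

The proof uses two facts about matrix rank. The first is essentially due to Raz and Spieker [13].

**Lemma 5.** *Let $|D|=|D'|=m$. For bijections $\alpha:D\to D'$ and $\beta:D'\to D$, let $\chi(\alpha,\beta)$ be the indicator that $\beta\circ\alpha$ is a single cycle. Then the real matrix $\chi$ has rank at most $4^m$.*

*Proof.* Let $A$ and $B$ be the permutation matrices of $\alpha$ and $\beta$. Delete one fixed row, and the corresponding column, from $\mathrm{Id}-AB$. The broken cycle contributes a factor $1$ to the determinant, and any intact cycle contributes $0$. So the determinant equals $\chi(\alpha,\beta)$.

Expanding in principal minors and applying the Cauchy–Binet formula gives
$$\chi(\alpha,\beta)=\sum_{|C|=|C'|}(-1)^{|C|}\det A_{C,C'}\,\det B_{C',C},$$
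where $C\subset D$ omits the deleted index and $C'\subset D'$. This is a sum of at most $4^m$ matrices of rank at most one. ∎

**Lemma 6.** *If two finitely valued random variables have a joint probability matrix $p$ of rank $r$, then their mutual information is at most $\log r$.*

*Proof.* Let $p_1,p_2$ be the marginals, restricted to their supports. By Cauchy–Schwarz, the matrix $p(a,b)/\sqrt{p_1(a)p_2(b)}$ has operator norm at most one. Its squared Frobenius norm is therefore at most $r$. By Jensen's inequality,
$$\sum p\log\frac{p}{p_1p_2}\le\log\sum\frac{p^2}{p_1p_2}\le\log r.\qquad∎$$

*Proof of Proposition 4.* We write $H$ for entropy and $I$ for mutual information. In Steps 1–3 we work under the conditional law given $V$.

**Step 1: splitting the path.** For each $x\in K$, label the visits to $x$ by $1,\dots,V(x)$ in uniformly random order. The labelled path $\widehat X$ visits each of the $L$ points of
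$$\widehat K=\{(x,a):x\in K,\ 1\le a\le V(x)\}$$
exactly once. It consists of $m$ maximal stretches in $\widehat K$, each followed by a stretch outside $K$. The last outside stretch is infinite.

Let $D$ and $D'$ be the sets of first and last points of the inside stretches. Define two random variables.

- $\mathsf{In}$ is the unordered collection of inside stretches. It takes finitely many values.
- $\mathsf{Out}$ records $\widehat X_0$ and, for each $b\in D'$, the outside stretch following $b$, together with its point of re-entry into $\widehat K$ if it has one.

Each of them determines $(D,D')$.

The variable $\mathsf{In}$ defines a bijection $\alpha:D\to D'$. The variable $\mathsf{Out}$ defines a bijection $\beta:D'\to D$, where the point preceding the infinite stretch is sent to $\widehat X_0$. Inside and outside data with the same $(D,D')$ assemble into a labelled path exactly when $\chi(\alpha,\beta)=1$. That path is then unique.

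**Step 2: the two parts share little information.** Given $\mathsf{Out}$, there are finitely many possible labelled paths, and they agree from some time on. By the Markov property, their conditional probabilities are proportional to the products of their transition probabilities up to that time.

All factors involving a state outside $K$ are common to these paths. So is the labelling probability $\prod_{x\in K}1/V(x)!$. Let $w(i)$ be the product of the transition probabilities along the inside stretches $i$. For $i$ with the given $(D,D')$, we obtain
$$\mathbb P(\mathsf{In}=i\mid\mathsf{Out})=\frac{w(i)\chi(\alpha_i,\beta)}{\sum_{i'}w(i')\chi(\alpha_{i'},\beta)}.$$

Thus, given $(D,D')$, the variable $\mathsf{In}$ depends on $\mathsf{Out}$ only through $\beta$. Moreover, the joint probability matrix of $(\mathsf{In},\beta)$ has the form $w(i)\chi(\alpha_i,\beta)c(\beta)$. Lemmas 5 and 6 give
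$$I(\mathsf{In};\mathsf{Out}\mid D,D')\le\mathbb E[m]\log4.$$

By subadditivity of entropy and concavity of $h$,
$$H(D)\le\sum_{b\in\widehat K}h(\mathbb P(b\in D))\le L\,h(\mathbb E[m]/L),$$
and likewise for $D'$. Hence
$$I(\mathsf{In};\mathsf{Out})\le L\,\psi(\mathbb E[m]/L). \tag{4}$$

**Step 3: revealing the path.** We use a chain-rule argument familiar from interactive communication, as in [14].

Let $\mathcal H_j=\sigma(\widehat X_0,\dots,\widehat X_j)$. Put $Y_j=\widehat X_{j+1}$ if both $X_j$ and $X_{j+1}$ lie in $K$, and $Y_j=*$ otherwise. Then $Y_j$ is determined by $(\mathsf{In},\mathcal H_j)$, and $\widehat X_{j+1}$ is determined by $(\mathsf{Out},\mathcal H_j,Y_j)$.

Conditioning on a function of one of two variables cannot increase their mutual information. Therefore
$$\begin{aligned}I(\mathsf{In};\mathsf{Out}\mid\mathcal H_j)&=I(Y_j;\mathsf{Out}\mid\mathcal H_j)+I(\mathsf{In};\mathsf{Out}\mid\mathcal H_j,Y_j)\\&\ge I(Y_j;\mathsf{Out}\mid\mathcal H_j)+I(\mathsf{In};\mathsf{Out}\mid\mathcal H_{j+1}).\end{aligned}$$
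Since $\widehat X_0$ is a function of $\mathsf{Out}$, summing gives
$$\sum_jI(Y_j;\mathsf{Out}\mid\mathcal H_j)\le I(\mathsf{In};\mathsf{Out}). \tag{5}$$

**Step 4: conclusion.** On the $\mathcal H_j$-measurable event $\{X_j\in K,\ \phi(X_j)\in K\}$, the event $B_j$ is determined by $Y_j$ and $X_j$. Pinsker's inequality, (4) and (5) therefore prove the proposition with $d_j$ replaced by
$$d_j'=\mathbb P(B_j\mid\mathcal H_j,V,\mathsf{Out})-\mathbb P(B_j\mid\mathcal H_j,V).$$

The pair $(V,\mathsf{Out})$ determines the infinite stretch and the multiset of earlier states. It therefore determines $X$ up to a finite permutation, so $\sigma(V)\subset\mathcal E\subset\sigma(V,\mathsf{Out})$ up to null sets.

Also, the labels up to time $j$ are conditionally independent of $X$ given $\mathcal F_j\vee\sigma(V)$. It follows that $\mathbb E[d_j'\mid\mathcal H_j\vee\mathcal E]=d_j$. Conditional Jensen's inequality completes the proof. ∎

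## 5. Proof of Theorem C

Proposition 4 is useful for sets that the walk rarely exits. We must choose such sets without revealing anything about the path beyond its counts.

Let $o$ be the identity of $\Gamma$. Extend the walk to all $j\in\mathbb Z$, with $X_0=o$ and independent increments $X_{j-1}^{-1}X_j$ of law $\mu$. Its law is preserved by the shift $(\theta X)_j=X_1^{-1}X_{j+1}$.

Put $U(x)=\#\{j\in\mathbb Z:X_j=x\}$. This is finite, because the reversed walk has the same return probabilities. The symbols $V$ and $\mathcal E$ still refer to nonnegative times. The group acts on functions and partitions by left translation.

**Lemma 7.** *For each $k\geq1$ there is a random partition $\Pi$ of $\{U>0\}$ into finite sets with the following properties.*

*(a) $\Pi$ and $X$ are conditionally independent given $U$.*

*(b) The map $\Theta(X,\Pi)=(\theta X,X_1^{-1}\Pi)$ preserves the joint law.*

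*(c) If $K$ is the class of $o$, then for every $g\in\Gamma$, $\mathbb P(U(g)>0,\ g\notin K)\to0$ as $k\to\infty$.*

*Proof.* Cut $\mathbb Z$ into intervals of length $k$, with a uniform offset. Group the visited sites according to the interval containing their first visit. Let $\lambda_X$ be the conditional law of this partition given $X$. Then $\lambda_{\theta^jX}=X_j^{-1}\lambda_X$.

Put $\kappa_U=\mathbb E[\lambda_X\mid U]$, and let $\Pi$ have conditional law $\kappa_U$ given $X$. Property (a) is immediate.

The pair $(U,\Pi)$ has the same law as if $\Pi$ were drawn from $\lambda_X$. Two sites first visited at times $t$ and $t'$ are then separated with probability at most $|t-t'|/k$. Dominated convergence gives (c).

For (b), it suffices to show that $\kappa_{x^{-1}U}=x^{-1}\kappa_U$ almost surely on $\{U(x)>0\}$. For nonnegative measurable $\Phi$, stationarity gives
$$\begin{aligned}\mathbb E\big[U(x)\,\Phi(x^{-1}U,x^{-1}\lambda_X)\big]&=\sum_{j\in\mathbb Z}\mathbb E\big[\mathbf 1_{\{X_j=x\}}\,\Phi(U,\lambda_X)\circ\theta^j\big]\\&=\sum_{j\in\mathbb Z}\mathbb E\big[\mathbf 1_{\{X_{-j}=x^{-1}\}}\,\Phi(U,\lambda_X)\big]=\mathbb E\big[U(x^{-1})\,\Phi(U,\lambda_X)\big].\end{aligned}$$
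Fix a measurable set $C$ of partitions and a measurable $f\ge0$. Apply this identity with $\Phi(u,\lambda)=f(u)\lambda(C)$, and again with $\Phi(u,\lambda)=f(u)\kappa_u(C)$. The two right sides agree, so
$$\mathbb E\big[U(x)f(x^{-1}U)\,(x^{-1}\kappa_U)(C)\big]=\mathbb E\big[U(x)f(x^{-1}U)\,\kappa_{x^{-1}U}(C)\big].$$
Since $f$ and $C$ are arbitrary, (b) follows. ∎

Fix $g\in\Gamma$ and take $\phi(x)=xg$ in Section 4. We will show that $d_j=0$ almost surely for all $j\ge0$.

First, $d_j=d_0\circ\theta^j$. Indeed, on an atom of $\mathcal F_j$ the shifted forward walk has the original law, and its occupation counts and $V$ determine each other. Also, two paths in that atom are finite permutations of each other exactly when their shifted versions are. So $\mathcal E$ and $\theta^{-j}\mathcal E$ agree on the atom.

**Applying the inequality.** Take $\Pi$ and $K$ from Lemma 7, and let $\mathcal G=\sigma((X_j)_{j\le0},V,\Pi)$. The negative-time walk is independent of the positive-time walk, and together with $V$ it determines $U$. By (a), the law of $(X_j)_{j\ge0}$ given $\mathcal G$ is therefore its law given $V$.

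The set $K$ is $\mathcal G$-measurable and takes countably many values. So Proposition 4 applies to it, conditionally on $\mathcal G$.

Let $J=\{j\in\mathbb Z:X_j\in K\}$. Then $|J|=\sum_{x\in K}U(x)$ is finite, $\mathcal G$-measurable and at least $L$. Since $\psi$ is concave and $\psi(0)=0$, the function $L\mapsto L\psi(a/L)$ is nondecreasing for $L\ge a$. We may thus replace $L$ by $|J|$. Divide by $|J|$, take expectations and apply Jensen's inequality to get
$$2\,\mathbb E\Big[\frac1{|J|}\sum_{j\in J,\ j\ge0}d_j^2\,\mathbf 1_{\{X_jg\in K\}}\Big]\le\psi\Big(\mathbb E\frac m{|J|}\Big). \tag{6}$$

**Using stationarity.** For $j\in J$ we have $J\circ\Theta^j=J-j$. So (b) gives the mass-transport identity
$$\mathbb E\Big[\frac1{|J|}\sum_{j\in J\cap\Lambda}f\circ\Theta^j\Big]=\mathbb E\Big[f\,\frac{|J\cap(-\Lambda)|}{|J|}\Big]\qquad(\Lambda\subset\mathbb Z,\ f\ge0).$$
Put $r=|J\cap(-\infty,0]|/|J|$. We use the identity three times.

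1. Take $\Lambda=\mathbb Z$ and $f=\mathbf 1_{\{X_1\notin K\}}$. This gives $\mathbb E[m/|J|]\le\mathbb P(X_1\notin K)$, which tends to $0$ as $k\to\infty$, by (c) and dominated convergence over the values of $X_1$.
2. Take $\Lambda=\mathbb N_0$ and $f=d_0^2\mathbf 1_{\{g\in K\}}$. This shows that the left side of (6) equals $2\,\mathbb E[d_0^2\mathbf 1_{\{g\in K\}}\,r]$. That expectation therefore tends to $0$.
3. Take $\Lambda=\mathbb Z$ and $f=\mathbf 1_{\{r\le t\}}$. As $j$ runs through $J$, the variable $r\circ\Theta^j$ takes each of the values $1/|J|,2/|J|,\dots,1$ once. Hence $\mathbb P(r\le t)\le t$.

Since $d_0=0$ almost surely on $\{V(g)=0\}$, for every $t>0$ we have
$$\mathbb P(d_0^2>t)\le\mathbb P(U(g)>0,\ g\notin K)+t+t^{-2}\,\mathbb E[d_0^2\mathbf 1_{\{g\in K\}}\,r].$$
The left side does not depend on $k$. Let $k\to\infty$, and then $t\to0$. We get $d_0=0$ almost surely. Hence $d_j=0$ for every $j$ and every $g$.

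**Conclusion.** On each atom of $\mathcal F_j$, the conditional law of the next step given $\mathcal F_j\vee\mathcal E$ is thus a function of $V$. By induction, $\mathbb P(C\mid\mathcal E)$ is $\sigma(V)$-measurable for every cylinder event $C$ of the forward walk. By a monotone class argument, the same holds for every event of the forward walk. Taking $C\in\mathcal E$ proves Theorem C. ∎

## 6. Consequences for lower previsions

A *coherent lower prevision* on a linear space of bounded functions is a superadditive, nonnegatively homogeneous functional $\underline P$ with $\underline P(f)\ge\inf f$. It is the lower envelope of the linear previsions that dominate it [1, §2]. The following corollaries are counterparts of Theorems 5 and 2 of [1].

### 6.1 Markov exchangeability

Let $\mathcal K$ be the space of bounded functions on $S^{\mathbb N_0}$ that depend on finitely many coordinates. Let $\underline P$ be coherent on $\mathcal K$.

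Call $\underline P$ *tight* if, for each $t$, finite subsets of $S^{t+1}$ have lower probability arbitrarily close to one. This is automatic when $S$ is finite. Call it *Markov exchangeable* if $\underline P(f\circ\pi-f)\ge0$ for every $t$, every bounded $f$ on $S^{t+1}$, and every bijection $\pi$ of $S^{t+1}$ preserving the first state and the transition counts.

Let $\Xi$ consist of the following laws:

- recurrent Markov chains with a fixed initial state;
- uniform Eulerian paths on a finite digraph with a source and a sink, followed by a recurrent Markov chain with fixed initial state on a disjoint set of states;
- the laws $Q_N$, for $N$ satisfying (i) and (ii).

By [3, Corollary 1.5], every Markov exchangeable law is a mixture of laws of the first two kinds and transient extreme laws. By Theorem A, it is therefore a mixture over $\Xi$. For $f\in\mathcal K$ and $\xi\in\Xi$, put $\widehat f(\xi)=\int f\,d\xi$.

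**Corollary 8.** *A tight coherent lower prevision $\underline P$ on $\mathcal K$ is Markov exchangeable if and only if $\underline P(f)=\underline R(\widehat f)$ for a coherent lower prevision $\underline R$ on $\{\widehat f:f\in\mathcal K\}$. This $\underline R$ is unique.*

*Proof.* Sufficiency holds because $f\circ\pi-f$ has mean zero under every $\xi\in\Xi$.

Conversely, every dominating linear prevision is tight, and hence countably additive on each $S^{t+1}$. It extends to a probability law by Kolmogorov's theorem. Applying the symmetry condition to $f$ and $-f$ shows that this law is Markov exchangeable. So it is a mixture over $\Xi$.

Take $\underline R$ to be the lower envelope of the mixing measures. The formula itself determines $\underline R$ on its domain. ∎

### 6.2 Representation by the count vector

Fix a transient chain with law $\mathbb P$. Let $\mathcal E_t$ be the σ-field of events invariant under permutations of $X_0,\dots,X_t$. Then $\mathbb E[f\mid\mathcal E_t]$ is the weighted average of $f$ over rearrangements. It is the analogue of the hypergeometric prevision in [1].

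Call a coherent lower prevision on $L^\infty(\mathbb P)$ *exchangeable relative to* $\mathbb P$ if $\underline P(f-\mathbb E[f\mid\mathcal E_t])\ge0$ for all $f$ and $t$. Write $\underline Q(u)=\underline P(u(V))$ for its count distribution.

**Corollary 9.** *Let $\mathbb P$ be the law of a transient random walk on a countable group. A coherent lower prevision on $L^\infty(\mathbb P)$ that is continuous under bounded almost sure convergence is exchangeable relative to $\mathbb P$ if and only if*
$$\underline P(f)=\underline Q\big(\mathbb E[f\mid V=\cdot\,]\big)\qquad\text{for all }f.$$
*For the chain of Theorem B this equivalence fails, even for linear previsions.*

*Proof.* Suppose $\underline P$ is exchangeable relative to $\mathbb P$. Applying the condition to $f$ and $-f$, superadditivity gives $\underline P(f)=\underline P(\mathbb E[f\mid\mathcal E_t])$. Reverse martingale convergence and Theorem C then give the formula. The converse holds because $\sigma(V)\subset\mathcal E_t$.

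For the chain of Theorem B, with $\delta<\frac12$, the linear prevision $\mathbb E[\,\cdot\mid A]$ is continuous and exchangeable relative to $\mathbb P$. The formula with $f=\mathbf 1_A$ would force $\mathbb P(A\mid V)=1$ almost surely on $A$. Then $A$ would belong to $\sigma(V)$ up to a null set, a contradiction. ∎

## References

1. G. de Cooman, E. Quaeghebeur, E. Miranda, Exchangeable lower previsions, *Bernoulli* 15 (2009), 721–735.
2. P. Diaconis, D. Freedman, De Finetti's theorem for Markov chains, *Ann. Probab.* 8 (1980), 115–130.
3. N. Halberstam, T. Hutchcroft, Proof of the Diaconis–Freedman conjecture on partially-exchangeable processes, arXiv:2405.20276.
4. V. A. Kaimanovich, Poisson boundaries of random walks on discrete solvable groups, in *Probability Measures on Groups X*, Plenum, 1991.
5. N. James, Y. Peres, Cutpoints and exchangeable events for random walks, *Teor. Veroyatnost. i Primenen.* 41 (1996), 854–868.
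6. S. Blachère, Cut times for random walks on the discrete Heisenberg group, *Ann. Inst. H. Poincaré Probab. Statist.* 39 (2003).
7. N. James, R. Lyons, Y. Peres, A transient Markov chain with finitely many cutpoints, *IMS Collections* 2 (2008), 24–29.
8. J. Frisch, E. Silva, The Poisson boundary of wreath products, arXiv:2310.10160.
9. S. Chaiken, A combinatorial proof of the all minors matrix tree theorem, *SIAM J. Algebraic Discrete Methods* 3 (1982).
10. A. Holroyd, L. Levine, K. Mészáros, Y. Peres, J. Propp, D. Wilson, Chip-firing and rotor-routing on directed graphs, in *In and Out of Equilibrium 2*, Birkhäuser, 2008.
11. S. H. Chan, Infinite-step stationarity of rotor walk and the wired spanning forest, arXiv:1909.13195.
12. R. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.
13. R. Raz, B. Spieker, On the "log rank"-conjecture in communication complexity, *Combinatorica* 15 (1995).
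14. U. Maurer, Secret key agreement by public discussion from common information, *IEEE Trans. Inform. Theory* 39 (1993).
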